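\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\let\phi=\varphi
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\Po}{{\mathtt P}_{\omega}}
\newcommand{\Eo}{{\mathtt E}_{\omega}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\Stop}{{\mathsf S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Random walks with unbounded jumps among random conductances:\\
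a sharp conditional quenched CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a random walk on $\Z$ among stationary ergodic conductances of
unbounded range, conditioned to stay positive up to time~$n$. Gallesco and Popov
proved quenched convergence to the Brownian meander under uniform ellipticity and
a uniform polynomial bound on the conductances. We remove both assumptions. If
half-lines are connected and the diffusion constant given by a variational formula
is positive and finite, then the meander limit holds, and the probability of
staying positive is asymptotic to $c(\omega)n^{-1/2}$ with $c(\omega)>0$
identified. When the mean total conductance and the mean nearest-neighbour
resistance are finite, these conclusions hold if and only if
$\sum_{x\le0<y}(y-x)\omega_{x,y}<\infty$ almost surely, and also if and only if the
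unconditioned walk obeys the quenched invariance principle. As a corollary we
treat the walk conditioned to cross a long interval.
\\[.3cm]\textbf{Keywords:} ergodic environment, unbounded jumps, Brownian meander,
3-dimensional Bessel process, effective conductivity, ladder points, excursion measure
\\[.3cm]\textbf{AMS subject classifications:} 60K37, 60F17, 60J10
\end{abstract}

\section{Introduction and results}

This paper concerns a reversible random walk on~$\Z$, in a stationary ergodic
environment with edges of arbitrary length, that is conditioned to stay positive
for a long time. Gallesco and Popov~\cite{GP2} showed that in almost every
environment the rescaled conditioned walk converges to the Brownian meander. They
assumed that the conductances satisfy $\omega_{0,1}\ge\kappa$ (their Condition~E)
and $\omega_{0,y}\le K/(1+y^{3+\beta})$ for $y\ge0$ (their Condition~K), with
nonrandom $\kappa,K,\beta>0$, and they suggested that Condition~E might be relaxed.
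In Theorem~\ref{t_main} we dispense with both conditions, and we also find the
asymptotics of the probability of the conditioning event. In Theorem~\ref{t_sharp}
we show that, as long as a weak form of either condition is kept, our hypothesis is
necessary for these conclusions.

For sums of i.i.d.\ variables the meander limit is due to Iglehart~\cite{Igl} and,
assuming only a finite variance, to Bolthausen~\cite{Bol}. Later extensions cover
independent increments with different laws~\cite{DSW}, environments that are random
in time~\cite{HL}, and Markov walks with a spectral gap~\cite{GLL}. Uniformly
elliptic nearest-neighbour conductances on~$\Z^d$ are treated in~\cite{GGPV}. For
the present model we know of no conditional limit theorem beyond~\cite{GP2}. More is
known without conditioning. In dimension one the quenched invariance principle
holds when the jumps have a finite second moment and the nearest-neighbour
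resistances a finite mean; see~\cite{Bis} and the discussion
in~\cite[Section~2]{BCKW}. Crawford and Sly~\cite{CS} proved it for long-range
percolation with exponent $s>2$, where the second moment may be infinite.

We now describe the model. An environment is a family
$\omega=(\omega_{x,y},\,x,y\in\Z)$ of nonnegative numbers with
$\omega_{x,y}=\omega_{y,x}$. Its law~$\IP$, with expectation~$\IE$, is stationary
and ergodic under the shifts $(\theta_z\omega)_{x,y}=\omega_{x+z,y+z}$. For a
function~$\xi$ of the environment we write $\xi_x=\xi(\theta_x\omega)$. Put
$C_x=\sum_y\omega_{x,y}$. The walk~$X$ jumps from~$x$ to~$y$ with probability
$\omega_{x,y}/C_x$. Its law and expectation when started at~$x$ are $\Po^x$ and
$\Eo^x$, and the superscript is dropped if $x=0$. Our standing assumption is the
following.

\medskip\noindent\textbf{Condition S.} $\IE C_0<\infty$ and, $\IP$-a.s., any two
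nonnegative sites are joined by a path of edges of positive conductance that visits
only nonnegative sites.
\medskip

The second requirement allows the walk to stay positive; it holds, for instance, if
$\omega_{0,1}>0$ a.s. Define the effective conductivity $J\in[0,\infty]$ and the
diffusion constant~$\sigma^2$ by
\begin{equation}\label{defJ}
J=\inf\Big\{\IE\sum_{y\ge1}\omega_{0,y}(\xi_0+\dots+\xi_{y-1})^2:\
\xi\text{ bounded},\ \IE\xi=1\Big\},\qquad \sigma^2=\frac{2J}{\IE C_0}.
\end{equation}
The next two conditions are weak forms of Conditions~E and~K.

\medskip\noindent\textbf{Condition E$'$.} $\IE[1/\omega_{0,1}]<\infty$.

\medskip\noindent\textbf{Condition K$'$.} $\IP$-a.s.,
$D_0:=\sum_{x\le0<y}(y-x)\,\omega_{x,y}<\infty$.
\medskip

By Lemma~\ref{l_J} below, Condition~E$'$ implies $J>0$, and Condition~K$'$ is
equivalent to $J<\infty$. Since $\IE D_0=\sum_{y\ge1}y^2\,\IE\omega_{0,y}$, a finite
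second moment implies Condition~K$'$, but no moment of~$D_0$ is required.
Conditions~E and~K together imply Conditions S, E$'$ and~K$'$.

When $0<J<\infty$, let $Z^n=(Z^n_t,\,t\ge0)$ be the polygonal interpolation of
$k/n\mapsto X_k/(\sigma\sqrt n)$. Set $\hat\tau=\inf\{k\ge1:X_k\le0\}$ and
$\Lambda_n=\{\hat\tau>n\}$. We denote by~$W$ standard Brownian motion and by~$W^+$
the Brownian meander on $[0,1]$.

\begin{theo}\label{t_main}
Assume Condition~S and $0<J<\infty$; the latter holds in particular under
Conditions E$'$ and~K$'$. Then, $\IP$-a.s.:
\begin{itemize}
\item[(i)] under $\Po$, the process $Z^n$ converges in law to~$W$ in $C(\R_+)$;
\item[(ii)] the limit
$H(\omega)=\lim_{N\to\infty}N^{-1}\sum_{y=1}^N\Po^y[X_{\hat\tau}=0]$ exists, is
positive, and
\[
\lim_{n\to\infty}\sqrt n\,\Po[\Lambda_n]
=\frac{\sigma\,\IE C_0}{\sqrt{2\pi}}\,\frac{H(\omega)}{C_0};
\]
\item[(iii)] under $\Po[\,\cdot\mid\Lambda_n]$, the process $Z^n$ converges in law
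to~$W^+$ in $C[0,1]$.
\end{itemize}
\end{theo}

\begin{theo}\label{t_sharp}
Assume Condition~S and at least one of Conditions E$'$ and~K$'$. The following are
equivalent:
\begin{itemize}
\item[(a)] $0<J<\infty$;
\item[(b)] statement (i) holds $\IP$-a.s., with some positive constant in place
of~$\sigma$;
\item[(c)] statement (iii) holds $\IP$-a.s., with some positive constant in place
of~$\sigma$, and $\liminf_n\sqrt n\,\Po[\Lambda_n]>0$ $\IP$-a.s.
\end{itemize}
Under Condition~S alone the equivalence is false: there is an environment with
bounded~$C_0$ for which (b) holds and (c) fails.
\end{theo}

Thus, given Conditions S and~E$'$, Condition~K$'$ is the exact replacement for
Condition~K. For nonrandom conductances it is Bolthausen's condition
$\sum_yy^2\omega_{0,y}<\infty$. For nearest-neighbour conductances
$J=1/\IE[1/\omega_{0,1}]$, so that (c) is equivalent to Condition~E$'$. In
long-range percolation, nearest neighbours are joined and each other pair $\{x,y\}$
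is joined independently with probability~$p_{|x-y|}$, where $\sum_yp_y<\infty$; all
edges have unit conductance. Here the Borel--Cantelli lemmas show that (c) holds if
and only if $\sum_yyp_y<\infty$. For $p_y\asymp y^{-s}$ this is the range $s>2$,
whereas Condition~K fails for every~$s$.

Let us also say what is not proved here. We do not treat the case $\IE C_0=\infty$.
The implication from (c) to (a) uses the lower bound on $\Po[\Lambda_n]$. Finally,
when Conditions E$'$ and~K$'$ both fail, we do not decide whether (b) implies the
meander limit with a different decay of $\Po[\Lambda_n]$.

The crossing result of~\cite{GP2} extends to the same generality. Let $\Lambda_n'$
be the event that~$X$ visits $[n,\infty)$ before time~$\hat\tau$, and let
$T_n=\inf\{t:Z^{n^2}_t=\sigma^{-1}\}$. Let~$B_3$ be the three-dimensional Bessel
process started at~$0$, and~$\varrho$ its hitting time of~$\sigma^{-1}$.

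\begin{cor}\label{c_cross}
Under the assumptions of Theorem~\ref{t_main}, $\IP$-a.s.,
$n\,\Po[\Lambda_n']\to JH(\omega)/C_0$, and under $\Po[\,\cdot\mid\Lambda_n']$ the pair
$(Z^{n^2}_{\cdot\wedge T_n},T_n)$ converges in law to
$(B_3(\cdot\wedge\varrho),\varrho)$.
\end{cor}

The proof in~\cite{GP2} rests on estimates that are uniform in the starting point,
notably the uniform CLT of~\cite{GP1}, and these are not available here. We use
instead that, by reversibility, the occupation measure of a positive excursion is
proportional to $C_y\Po^y[X_{\hat\tau}=0]$. A renewal theorem for the ladder points
of the walk gives the asymptotics of this measure, and the unconditional invariance
principle then determines the law of the excursion. We borrow the environment seen
from the particle and the harmonic coordinate from \cite{KV,DFGW,Bis}, and the
forward-backward martingale decomposition from~\cite{LZ}. Time reversal and records
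were used in~\cite{AGP} to estimate persistence probabilities of processes with
stationary increments.

Section~\ref{s_aux} contains the auxiliary results, including
Theorem~\ref{t_main}(i). The proof of Theorem~\ref{t_main} is completed in
Section~\ref{s_main}. Theorem~\ref{t_sharp} and Corollary~\ref{c_cross} are proved
in Sections~\ref{s_sharp} and~\ref{s_cor}. Constants $\gamma_1,\gamma_2,\dots$ are
local to a proof and may depend on~$\omega$.

\section{Auxiliary results}\label{s_aux}

Condition~S is in force from now on. By stationarity, a.s.\ every half-line
$[a,\infty)$ is connected, and hence so is~$\Z$. We write
$\tau_A=\inf\{k\ge0:X_k\in A\}$, $\tau_0^+=\inf\{k\ge1:X_k=0\}$ and
$B=(-\infty,0]$. The Dirichlet form and the effective resistance are
\[
\EE(u,v)=\frac12\sum_{x,y}\omega_{x,y}(u(y)-u(x))(v(y)-v(x)),\qquad
R(x,y)=\sup_{0<\EE(u)<\infty}\frac{(u(y)-u(x))^2}{\EE(u)},
\]
where $\EE(u)=\EE(u,u)$. Recall that $R$ is a metric, that it decreases when
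conductances increase, and that $R(0,1)\le1/\omega_{0,1}$; see~\cite{LP}.

\subsection{Effective conductivity and the harmonic coordinate}

For a measurable function~$\xi$ of the environment, define $f_\xi:\Z\to\R$ by
$f_\xi(0)=0$ and $f_\xi(a+1)-f_\xi(a)=\xi_a$. Such random functions are called
cocycles. If $\xi$ is integrable with mean one, the ergodic theorem gives
$f_\xi(x)/x\to1$ a.s.\ as $|x|\to\infty$. For a cocycle~$f$ put
\[
\|f\|^2=\IE\sum_{y\ge1}\omega_{0,y}f(y)^2=\frac12\,\IE\sum_{y\in\Z}\omega_{0,y}f(y)^2 .
\]
The cocycles of finite norm form a Hilbert space. Indeed, since the graph is
connected, a Cauchy sequence converges in probability at every site, and Fatou's
lemma applies.

If $m(x,y)$ is a shift-covariant function of the environment, stationarity gives
\begin{equation}\label{mt}
\IE\sum_{y\ge1}m(0,y)(\xi_0+\dots+\xi_{y-1})
=\IE\Big[\xi_0\sum_{x\le0<y}m(x,y)\Big],
\end{equation}
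provided the terms are nonnegative or one side converges absolutely. Two
consequences, the first of which also uses the Cauchy--Schwarz inequality, are
\begin{equation}\label{mt2}
\|f_\xi\|^2\le\IE[\xi^2D_0],\qquad
\IE\sum_{x\le0<y}\omega_{x,y}\frac{(f(y)-f(x))^2}{y-x}=\|f\|^2 .
\end{equation}

\begin{lm}\label{l_J}
We have $J\ge1/\IE[1/\omega_{0,1}]$. Moreover, the following are equivalent:
$J<\infty$; there is an integrable~$\xi$ with $\IE\xi=1$ and $\|f_\xi\|<\infty$;
Condition~K$'$ holds.
\end{lm}
\pf The lower bound follows from
$(\IE\xi)^2\le\IE[\omega_{0,1}\xi^2]\,\IE[1/\omega_{0,1}]$. Clearly $J<\infty$
implies the second property. Let $f=f_\xi$ be as in that property. Since
$f(x)/x\to1$, a.s.\ all but finitely many pairs $x\le0<y$ satisfy
$f(y)-f(x)\ge(y-x)/2$. The second formula in~\eqref{mt2} then gives $D_0<\infty$
a.s. Finally, under Condition~K$'$ put
\begin{equation}\label{psi}
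\psi=f_{\xi^*},\qquad \xi^*=\frac{K_1}{1+D_0},
\end{equation}
with the constant $K_1$ chosen so that $\IE\xi^*=1$. Then $\xi^*$ is bounded and
$(\xi^*)^2D_0\le K_1^2$, so $J\le\|\psi\|^2\le K_1^2$. \qed

In the rest of this subsection we assume $0<J<\infty$. Consider the closure of the
affine space of cocycles~$f_\xi$ of finite norm with $\xi$ bounded and $\IE\xi=1$.
Let~$\phi$ be its element of smallest norm. Then $\|\phi\|^2=J$, and
\begin{equation}\label{orth}
\langle\phi,f_\xi\rangle=J\,\IE\xi\qquad
\text{for every bounded $\xi$ with }\|f_\xi\|<\infty .
\end{equation}
Define the current $I_{x,y}=\omega_{x,y}(\phi(y)-\phi(x))$.

\begin{lm}\label{l_current}
$\IP$-a.s., for all $a\in\Z$,
\begin{equation}\label{flow}
\sum_yI_{a,y}=0,\qquad\sum_{x\le a<y}I_{x,y}=J,
\end{equation}
and both series converge absolutely.
\end{lm}
\pf It suffices to take $a=0$. The variable $\sum_y|I_{0,y}|$ is integrable by the
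Cauchy--Schwarz inequality. For bounded~$v$, the cocycle $y\mapsto v_y-v_0$ has
finite norm because $\IE C_0<\infty$. For this cocycle~\eqref{orth} reads
$\IE[v\sum_yI_{0,y}]=0$, which proves the first identity.

Next let $\xi$ be bounded and vanish outside $\{D_0\le A\}$, for some $A<\infty$.
By~\eqref{mt2}, $\|f_\xi\|<\infty$ and
$\IE[|\xi|\sum_{x\le0<y}|I_{x,y}|]\le(J\,\IE[\xi^2D_0])^{1/2}<\infty$. So
\eqref{mt} and~\eqref{orth} give $\IE[\xi\sum_{x\le0<y}I_{x,y}]=J\,\IE\xi$. As $A$
and~$\xi$ are arbitrary and $D_0<\infty$ a.s., the second identity follows. \qed

The next lemma takes the place of ellipticity. It compares the values of a function
at two sites by averaging it against the current.

\begin{lm}\label{l_compare}
Let $\rho(\omega,x)\ge0$ be finite and measurable. There are random
variables~$r_\eps$, decreasing to~$0$ a.s.\ as $\eps\downarrow0$, with the following
property. If $u:\Z\to[0,1]$ satisfies $|u(a+x)-u(a)|\le\eps\rho(\theta_a\omega,x)$
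for all $a$ and~$x$, then for all $a<b$,
\begin{equation}\label{compare}
|u(b)-u(a)|\le r_\eps(\theta_a\omega)+r_\eps(\theta_b\omega)
+\frac1{2J}\sum_{a<z\le b}\sum_y|I_{z,y}|\,|u(y)-u(z)| .
\end{equation}
\end{lm}
\pf Put
\[
\bar u(a)=\frac1{2J}\sum_{x\le a<y}I_{x,y}(u(x)+u(y)),\qquad
r_\eps=\frac1{2J}\sum_{x\le0<y}|I_{x,y}|
\big[(1\wedge\eps\rho(\omega,x))+(1\wedge\eps\rho(\omega,y))\big].
\]
By dominated convergence $r_\eps\downarrow0$. The second identity in~\eqref{flow}
gives $|\bar u(a)-u(a)|\le r_\eps(\theta_a\omega)$. The antisymmetry of~$I$ and the
first identity give
\[
\bar u(z)-\bar u(z-1)=\frac1{2J}\sum_yI_{z,y}(u(z)+u(y))
=\frac1{2J}\sum_yI_{z,y}(u(y)-u(z)).
\]
Summing over $a<z\le b$ proves~\eqref{compare}. \qed

\begin{lm}\label{l_resist}
We have $\IP[R(0,N)\le2N/J]\to1$ as $N\to\infty$.
\end{lm}
\pf If $R(0,N)>2N/J$, there is $u:\Z\to[0,1]$ with $u(0)=0$, $u(N)=1$ and
$\EE(u)\le J/(2N)$. Apply Lemma~\ref{l_compare} with $\rho(\omega,x)=R(0,x)^{1/2}$
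and $\eps=(J/(2N))^{1/2}$, and use the Cauchy--Schwarz inequality in the last term:
\[
1\le r_\eps(\omega)+r_\eps(\theta_N\omega)
+\Big(\frac1{4JN}\sum_{z=1}^N\sum_y\omega_{z,y}(\phi(y)-\phi(z))^2\Big)^{1/2}.
\]
The right-hand side does not involve~$u$, and it tends to $2^{-1/2}$ in probability.
\qed

\begin{lm}\label{l_sublin}
There is an event~$G$ with $\IP[G]>0$ such that, $\IP$-a.s., $\phi(x)/x\to1$ as
$|x|\to\infty$ along the sites with $\theta_x\omega\in G$.
\end{lm}
\pf Choose bounded $\xi^j$ of mean one such that $\chi^j=\phi-f_{\xi^j}$ tends
to~$0$ in norm. Let $r^j_\eps$ be given by Lemma~\ref{l_compare} for
$\rho=|\chi^j|$. By Egorov's theorem there is an event~$G$ of positive probability
on which, for each~$j$, $r^j_\eps\to0$ uniformly. Apply~\eqref{compare} between $0$
and~$x$, with $u=1\wedge(|\chi^j|/N)$ and $\eps=1/N$. For $|x|\le N$ and
$\theta_x\omega\in G$ this gives
\[
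1\wedge\frac{|\chi^j(x)|}N\le r^j_{1/N}(\omega)+\sup_Gr^j_{1/N}
+\frac1{2JN}\sum_{|z|\le N}\sum_y|I_{z,y}|\,|\chi^j(y)-\chi^j(z)| .
\]
By the ergodic theorem and the Cauchy--Schwarz inequality, the right-hand side
converges a.s.\ to a limit that is at most $2\|\chi^j\|/\sqrt J$. Since
$f_{\xi^j}(x)/x\to1$ for each~$j$, we conclude by letting $j\to\infty$. \qed

\subsection{The unconditional invariance principle}

Let $\IQ=(C_0/\IE C_0)\,\IP$, and let $\bP=\int\IQ(d\omega)\Po$, with
expectation~$\bE$. Under~$\bP$ the chain $\theta_{X_k}\omega$ is stationary and
reversible. It is ergodic because the graph is connected, and the same is true
jointly with the increments of~$X$ (see~\cite{DFGW,Bis}).

\begin{lm}\label{l_max}
Let $\IP[G]>0$, and let $t_1<t_2<\cdots$ be the times $k\ge1$ at which
$\theta_{X_k}\omega\in G$. For every cocycle~$f$ and every $m\ge1$,
\[
\bE\Big[\one_G\max_{k\le t_m}f(X_k)^2\Big]\le40\,m\,\|f\|^2/\IE C_0 .
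\]
\end{lm}
\pf We may assume $v:=\bE f(X_1)^2=2\|f\|^2/\IE C_0<\infty$. Write $t=t_m$,
$d(x)=\Eo^xf(X_1)-f(x)$ and $M_k=f(X_k)-\sum_{i<k}d(X_i)$. Let $\hat M$ be the same
functional of the reversed path $(X_{t-k}-X_t)_{k\le t}$ in the environment
$\theta_{X_t}\omega$. Direct substitution shows that
\begin{equation}\label{lz}
2f(X_k)=M_k-\hat M_t+\hat M_{t-k}+d(X_0)-d(X_k),\qquad 0\le k\le t .
\end{equation}
Reversal at time~$t$ preserves the measure $\bP[\,\cdot\cap G]$. Hence
$\max_{k\le t}|M_k|$ and $\max_{k\le t}|\hat M_k|$ have the same distribution under
this measure. Kac's formula states that
$\bE[\one_G\sum_{k<t}w(\theta_{X_k}\omega)]=m\int w\,d\IQ$ for $w\ge0$. Since $M$ is
a martingale, this formula and Doob's inequality give
\[
\bE\Big[\one_G\max_{k\le t}M_k^2\Big]\le4mv,\qquad
\bE\Big[\one_G\max_{k\le t}d(X_k)^2\Big]\le(m+1)v\le2mv .
\]
By~\eqref{lz}, the expectation in the lemma is at most $(3+\sqrt2)^2mv\le20mv$. \qed

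\begin{prop}\label{p_qip}
If $0<J<\infty$, then statement (i) of Theorem~\ref{t_main} holds $\IP$-a.s.
\end{prop}
\pf By~\eqref{flow}, $M_k=\phi(X_k)$ is a martingale under~$\Po$. Under~$\bP$ its
increments are stationary and ergodic, with second moment~$\sigma^2$. The ergodic
theorem verifies the hypotheses of the Lindeberg--Feller theorem for martingales in
a.e.\ environment, so (i) holds with~$M$ in place of~$X$. It remains to prove that
$\max_{k\le n}|X_k-M_k|=o(\sqrt n)$ in $\Po$-probability.

Take $G$ from Lemma~\ref{l_sublin}, the times $t_j$ from Lemma~\ref{l_max}, and
$\psi$ from~\eqref{psi}. Put
\[
\Delta_j=\max_{t_j\le k\le t_{j+1}}|\psi(X_k)-\psi(X_{t_j})| .
\]
Under $\bP[\,\cdot\mid G]$ these variables are identically distributed, and they are
square integrable by Lemma~\ref{l_max}. The Borel--Cantelli lemma gives
$\Delta_j=o(\sqrt j)$ a.s. By the Markov property at time~$t_1$, this holds
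$\Po$-a.s.\ for a.e.~$\omega$. Also, $t_j/j\to1/\IQ[G]$ a.s.

For $t_1\le k\le n$, let $k'$ be the last of the times~$t_j$ not exceeding~$k$. The
following estimates hold uniformly in such~$k$, in $\Po$-probability. First,
$\psi(X_k)-\psi(X_{k'})=o(\sqrt n)$. Second, $k-k'=o(n)$, so that
$M_k-M_{k'}=o(\sqrt n)$ by the invariance principle for~$M$. Third,
$\psi(X_{k'})-M_{k'}=o(\sqrt n)$, because $M_{k'}=O(\sqrt n)$ and both $\phi(x)/x$
and $\psi(x)/x$ tend to~$1$ along the sites with $\theta_x\omega\in G$. Therefore
$\max_{k\le n}|\psi(X_k)-M_k|=o(\sqrt n)$. Since $\psi(x)/x\to1$ along all of~$\Z$,
we may replace $\psi(X_k)$ by~$X_k$. \qed

\subsection{Return times and oscillations of an excursion}

\begin{lm}\label{l_return}
For all $n\ge1$ and $L>0$,
\[
\Po[\tau_0^+>2n]\;\Po\Big[\max_{k\le n}|X_k|\le L\Big]^2
\le\frac1{nC_0}\sum_{|x|\le L}C_x .
\]
\end{lm}
\pf Reversibility and the Cauchy--Schwarz inequality give
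\[
\Po[X_{2k}=0]=C_0\sum_x\frac{\Po[X_k=x]^2}{C_x}
\ge\frac{C_0\,\Po[|X_k|\le L]^2}{\sum_{|x|\le L}C_x}.
\]
Decomposing according to the last visit to~$0$ up to time~$2n$ gives
$\Po[\tau_0^+>2n]\sum_{k=1}^n\Po[X_{2k}=0]\le1$. The two bounds imply the claim. \qed

For the rest of Section~\ref{s_aux} we assume $0<J<\infty$. Taking $L=\sqrt n$ and
using Proposition~\ref{p_qip}, we find an a.s.\ finite $K_2=K_2(\omega)$ such that
\begin{equation}\label{tail}
\Po[\hat\tau>t]\le\Po[\tau_0^+>t]\le K_2t^{-1/2},\qquad t>0 .
\end{equation}
In particular, the walk is recurrent. For $f\in C(\R_+)$ put
\[
\zeta(f)=\inf\{t>0:f(t)\le0\},\qquad
w_T(f,s)=\sup\{|f(t)-f(t')|:\ t,t'\le T,\ |t-t'|\le s\},
\]
and let $\zeta_n=\zeta(Z^n)$ and $\bar Z^n=Z^n_{\cdot\wedge\zeta_n}$. Note that
$\Lambda_n=\{\zeta_n>1\}$ and $\zeta_n\le\hat\tau/n$.

\begin{lm}\label{l_mod}
$\IP$-a.s., for all $\eps,T>0$,
\[
\lim_{s\to0}\limsup_{n\to\infty}\sqrt n\,\Po[w_T(\bar Z^n,s)>\eps]=0 .
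\]
\end{lm}
\pf Let $p$ be the probability in the statement. The event depends only on the
first excursion of~$X$ from the site~$0$, and the successive excursions are i.i.d.
So with probability at least $1-e^{-p\sqrt n}$ the event occurs for one of the first
$\lceil\sqrt n\rceil$ excursions. By~\eqref{tail}, their total duration exceeds~$An$
with probability at most
$\lceil\sqrt n\rceil\,\Eo[\tau_0^+\wedge An]/(An)\le\gamma_1A^{-1/2}$. Hence
\[
1-e^{-p\sqrt n}\le\gamma_1A^{-1/2}+\Po[w_{A+T}(Z^n,s)>\eps].
\]
Let $n\to\infty$ and then $s\to0$, using Proposition~\ref{p_qip}, and finally let
$A\to\infty$. \qed

\subsection{A renewal theorem for ladder points}

By recurrence, the successive strict minima of~$X$ form an infinite decreasing
sequence. It is a Markov chain, the ladder chain, with transition probabilities
\[
\pi(y,b)=\Po^y[X_{\tau_{(-\infty,y)}}=b],\qquad b<y .
\]
Condition~S gives $\pi(y,y-1)>0$. Let $h_b(y)=\sum_{j\ge0}\pi^j(y,b)$ be the
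probability that the ladder chain started at~$y$ visits~$b$. We abbreviate $h=h_0$,
so that $h(y)=\Po^y[X_{\tau_B}=0]$. Put $H^N=N^{-1}\sum_{y=1}^Nh(y)$. We first show
that ladder points have positive density.

\begin{lm}\label{l_pos}
We have $\liminf_{N\to\infty}\IE H^N>0$.
\end{lm}
\pf Recall the increasing function~$\psi$ from~\eqref{psi}, and define the
stationary sequences
\[
g_b=\frac1{C_b}\Eo^b\sum_{k<\tau_{(-\infty,b)}}\one\{X_k=b\}\in(0,\infty),\qquad
\eta_b=\sum_{z<b}\pi(b,z)(\psi(b)-\psi(z)).
\]
We claim that
\begin{equation}\label{twobounds}
\IE[\eta_0^2/g_0]<\infty,\qquad\sum_{b=1}^Ng_b\,h_b(N)^2\le R(0,N).
\end{equation}
Fix $M>N$. For $0\le b\le N$, let $\Gamma_b(y)$ be $1/C_y$ times the mean number of
visits to~$y$ that the walk started at~$b$ makes before leaving $[b,M]$. By
reversibility, $\Gamma_b(y)\to g_bh_b(y)$ as $M\to\infty$. For bounded~$u$, Dynkin's
formula gives
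\[
\EE(\Gamma_b,u)=u(b)-\Eo^b\,u(X_{\tau_{[b,M]^c}}).
\]
If $b'>b$, then $\Gamma_{b'}$ vanishes at~$b$ and outside $[b,M]$. Consequently the
functions~$\Gamma_b$ are orthogonal for~$\EE$, and $\EE(\Gamma_b)=\Gamma_b(b)$.

The function $U=\sum_{b=1}^N\Gamma_b(N)\Gamma_b/\Gamma_b(b)$ satisfies $U(0)=0$ and
$U(N)=\EE(U)=\sum_{b=1}^N\Gamma_b(N)^2/\Gamma_b(b)$. By the definition of~$R$ this
sum is at most $R(0,N)$. Letting $M\to\infty$ gives the second bound
in~\eqref{twobounds}.

For the first bound, let $u$ equal $\psi$ on $[-N,N]$ and be constant on each of
$(-\infty,-N]$ and $[N,\infty)$. By the Cauchy--Schwarz inequality,
$\EE(u)\le\sum_{a=-N}^{N-1}(\xi^*_a)^2D_a\le2K_1^2N$. Apply Bessel's inequality
to~$u$ and the orthogonal family $(\Gamma_b)$, and let $M\to\infty$:
\[
\sum_{b=0}^N\frac1{g_b}\Big(\sum_{z<b}\pi(b,z)(u(b)-u(z))\Big)^2\le2K_1^2N .
\]
For $0\le b\le N$ and $z<b$ we have $u(b)-u(z)\ge\psi(b)-\psi(z\vee(b-N))$. After
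this substitution the $N+1$ summands have the same law, so each has mean at most
$2K_1^2$. Monotone convergence as $N\to\infty$ gives $\IE[\eta_0^2/g_0]\le2K_1^2$,
and \eqref{twobounds} is proved.

Adding the decrements of~$\psi$ along the ladder chain from~$N$ until it enters~$B$,
we obtain
\[
\psi(N)\le\psi(N)-\Eo^N\psi(X_{\tau_B})=\sum_{b=1}^Nh_b(N)\,\eta_b .
\]
Choose $A$ with $\IE[\one\{g_0>A\}\eta_0^2/g_0]\le J/16$, and split the last sum
according to whether $g_b>A$. The Cauchy--Schwarz inequality, \eqref{twobounds} and
$h_b\le1$ yield
\[
\psi(N)\le\Big(R(0,N)\sum_{b=1}^N\one\{g_b>A\}\frac{\eta_b^2}{g_b}\Big)^{1/2}
+\Big(A\sum_{b=1}^Nh_b(N)\Big)^{1/2}\Big(\sum_{b=1}^N\frac{\eta_b^2}{g_b}\Big)^{1/2}.
\]
By Lemma~\ref{l_resist} and the ergodic theorem, the first term is at most $N/2$
with probability tending to one. Also $\psi(N)/N\to1$, and
$N^{-1}\sum_{b=1}^N\eta_b^2/g_b$ has a finite nonrandom limit. So for some nonrandom
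$\gamma_1>0$ we have $\sum_{b=1}^Nh_b(N)\ge\gamma_1N$ with probability tending to
one. Since $\IE\sum_{b=1}^Nh_b(N)=\IE\sum_{y=0}^{N-1}h(y)$, the lemma follows. \qed

\begin{prop}\label{p_renewal}
There is a random variable $H\in(0,1]$ such that, for every integrable function~$v$
of the environment, $\IP$-a.s.,
\[
\lim_{N\to\infty}\frac1N\sum_{y=1}^Nv_y\,h(y)=H\,\IE v .
\]
\end{prop}
\pf Let $H$ be a weak limit in $L^2(\IP)$ of a subsequence of~$H^N$. Then
$0\le H\le1$, and $\IE H>0$ by Lemma~\ref{l_pos}. For $y\ge1$ we have
$h(y)=\sum_{z\ge1}h_z(y)\pi(z,0)$. Therefore, for every fixed~$L$,
\[
H^N\ge\sum_{z=1}^L\pi(z,0)\big(H^N\circ\theta_z-z/N\big).
\]
Passing to the weak limit and letting $L\to\infty$ gives
$H_0\ge\sum_{z\ge1}H_z\pi(z,0)$. The two sides have the same expectation, because
$\sum_{z\ge1}\pi(0,-z)=1$. Hence
\begin{equation}\label{inv}
H_0=\sum_{z\ge1}H_z\,\pi(z,0)\qquad\text{a.s.}
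\end{equation}
As $\pi(1,0)>0$, we have $\{H_1>0\}\subset\{H_0>0\}$ up to a null set. By
ergodicity, $H>0$ a.s.

By~\eqref{inv}, the numbers $\hat\pi(b,y)=H_y\pi(y,b)/H_b$, $y>b$, are the transition
probabilities of an increasing Markov chain~$Y$. Started at~$0$, it visits $y\ge1$
with probability $H_yh(y)/H_0$. The probability measure $(H/\IE H)\,\IP$ is invariant
for $\theta_{Y_j}\omega$, since for bounded~$w$
\[
\IE\Big[H_0\sum_{y\ge1}\hat\pi(0,y)w_y\Big]
=\IE\sum_{y\ge1}H_yw_y\,\pi(y,0)=\IE[Hw].
\]
It is ergodic: because $\hat\pi(0,1)>0$, a set that is invariant for this chain is
invariant under~$\theta_1$ up to a null set.

Put $\mu=\IE[H_0\sum_yy\,\hat\pi(0,y)]\in(0,\infty]$. The ergodic theorem gives
$Y_j/j\to\mu/\IE H$ and, for bounded~$w$,
\[
\frac1N\sum_{j\ge1:\,Y_j\le N}w_{Y_j}\longrightarrow\frac{\IE[Hw]}\mu\qquad\text{a.s.}
\]
The sum has at most~$N$ terms, so we may take expectations with $\omega$ fixed. With
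$v=Hw$, this gives
\[
\frac1N\sum_{y=1}^Nv_y\,h(y)\longrightarrow\frac{H\,\IE v}\mu\qquad\IP\text{-a.s.}
\]
Functions~$v$ of this form are dense in $L^1(\IP)$. Since $h\le1$, the ergodic
theorem extends the convergence to all integrable~$v$. For $v=1$ it says that
$H^N\to H/\mu$ a.s., and the definition of~$H$ forces $\mu=1$. \qed

\section{Proof of Theorem~\ref{t_main}}\label{s_main}

Part (i) is Proposition~\ref{p_qip}, and Proposition~\ref{p_renewal} with $v=1$
shows that the limit~$H$ in part~(ii) exists and is positive. We deduce the remaining
assertions from a limit theorem for the whole excursion.

Let $P^u$ and $E^u$ refer to Brownian motion started at~$u$. Let $\nn$ be It\^o's
measure of positive Brownian excursions~$e$, with lifetime~$\zeta$ and with $e=0$
after time~$\zeta$. We use the following classical facts \cite[Chapter~XII]{RY}.
For $u,t>0$,
\begin{equation}\label{ito}
\nn[\sup e\ge u]=\frac1{2u},\qquad\nn[\zeta>t]=\frac1{\sqrt{2\pi t}} .
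\end{equation}
Under $\nn[\,\cdot\mid\zeta>1]$, the restriction of~$e$ to $[0,1]$ is a Brownian
meander. Under $\nn[\,\cdot\mid\sup e\ge u]$, the path is a three-dimensional Bessel
process until it hits~$u$, and afterwards a Brownian motion stopped at~$0$.

\begin{prop}\label{p_exc}
Put $c(\omega)=\sigma H(\omega)\,\IE C_0/C_0$. Then $\IP$-a.s., for every
$\delta>0$,
\[
\sqrt n\,\Po\big[(\bar Z^n,\zeta_n)\in\cdot\,,\ \zeta_n>\delta\big]
\longrightarrow c(\omega)\,\nn\big[(e,\zeta)\in\cdot\,,\ \zeta>\delta\big]
\]
weakly, as finite measures on $C(\R_+)\times\R_+$.
\end{prop}

In this section $N=\sigma\sqrt n$, so that under~$\Po^x$ the process~$Z^n$ starts
at~$x/N$. We need the invariance principle only on average over starting points.

\begin{lm}\label{l_avg}
$\IP$-a.s.\ the following holds. If $F$ is a bounded measurable function on
$C(\R_+)$ that is $P^u$-a.s.\ continuous for every $u>0$, then $u\mapsto E^uF(W)$ is
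continuous on $(0,\infty)$ and, for every $A>0$,
\[
\lim_{n\to\infty}\frac1N\sum_{0<x\le AN}C_x\,\big|\Eo^xF(Z^n)-E^{x/N}F(W)\big|=0 .
\]
\end{lm}
\pf The continuity follows from the continuous mapping theorem. By
Proposition~\ref{p_qip} and Egorov's theorem, there are events~$G_j$ with
$\IE[C_0;G_j^c]\le1/j$ on which the Prokhorov distance between the $\Po$-law of~$Z^n$
and Wiener measure tends to~$0$ uniformly. If $\theta_{x_n}\omega\in G_j$ and
$x_n/N\to u>0$, then $\Eo^{x_n}F(Z^n)\to E^uF(W)$. So the difference in the sum tends
to~$0$ uniformly over $x\in[N/j,AN]$ with $\theta_x\omega\in G_j$. By the ergodic
theorem, the other sites contribute $O(1/j)$ in the limit. The exceptional set of
environments does not depend on~$F$. \qed

\noindent\textit{Proof of Proposition~\ref{p_exc}.}
Write $\Stop f=(f(\cdot\wedge\zeta(f)),\zeta(f))$. This map is $P^u$-a.s.\ continuous
for $u>0$. Fix $\delta,T>0$, and let $F$ be a function on $C(\R_+)\times\R_+$ such
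that $|F|\le1$, $F(f,z)=0$ for $z\le\delta$, and
\[
|F(f,z)-F(f',z')|\le\sup_{[0,T]}|f-f'|+|z-z'| .
\]
Since $\delta$ and~$T$ are arbitrary and $\zeta$ has no atoms under~$\nn$, it is
enough to prove that
\begin{equation}\label{goal}
\sqrt n\,\Eo F(\Stop Z^n)\longrightarrow c(\omega)\,\nn[F(e,\zeta)] .
\end{equation}

Put $\Phi(u)=E^uF(\Stop W)$. If $\varrho_u$ is the hitting time of~$u$ by~$e$, the
facts recalled above and dominated convergence give
\begin{equation}\label{Phi}
\frac{\Phi(u)}{2u}
=\nn\big[F(e(\varrho_u+\cdot),\zeta-\varrho_u);\ \varrho_u<\infty\big]
\longrightarrow\nn[F(e,\zeta)]\qquad\text{as }u\downarrow0 .
\end{equation}
Let $\chi:\R_+\to[0,1]$ be continuous, equal to~$1$ on $[0,1]$ and to~$0$ on
$[2,\infty)$. Then $q=\chi\Phi$, with $q(0)=0$, is continuous on~$\R_+$ and has
compact support. Fix $0<s<\delta\wedge1$, let $m=\lfloor sn\rfloor$, and set
\[
\Sigma_n=\frac{\sqrt n}m\sum_{k=1}^m\Eo[q(X_k/N);\Lambda_k].
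\]
We first compute the limit of~$\Sigma_n$, and then compare $\Sigma_n$ with the
left-hand side of~\eqref{goal}.

Reversing paths gives
$C_0\Po[X_k=x,\Lambda_k]=C_x\Po^x[\tau_B=k,X_k=0]$ for $x>0$. Summing over~$k$, we get
\begin{equation}\label{occ}
C_0\sum_{k=1}^m\Po[X_k=x,\Lambda_k]
=C_x\big(h(x)-\Eo^x[h(X_m);\tau_B>m]\big)\le C_xh(x)\le C_x .
\end{equation}
The kernel $C_x\Po^x[X_m=y,\tau_B>m]$ is symmetric in $x,y>0$. Hence
\begin{equation}\label{Sigma}
\Sigma_n=\frac{\sigma n}{mC_0}\cdot\frac1N\sum_{x>0}C_xh(x)
\Big(q(x/N)-\Eo^x[q(X_m/N);\tau_B>m]\Big).
\end{equation}
For $A>2$, the terms with $x>AN$ in the normalized sum contribute at most
\[
\frac1N\sum_{x>AN}C_x\Po^x[0<X_m\le2N]=\frac1N\sum_{0<y\le2N}C_y\Po^y[X_m>AN].
\]
By Lemma~\ref{l_avg}, applied with $m$ in place of~$n$, this tends to~$0$ as
$n\to\infty$ and then $A\to\infty$. For $x\le AN$, the same lemma and the uniform
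continuity of~$q$ allow us to replace the expectation in~\eqref{Sigma} by
$E^{x/N}[q(W_s);\zeta>s]$. Proposition~\ref{p_renewal} with $v=C_0$ shows that the
measures $N^{-1}\sum_{x>0}C_xh(x)\delta_{x/N}$ converge to $H\,\IE C_0$ times
Lebesgue measure on every bounded interval of~$\R_+$. It follows that
\begin{equation}\label{limSigma}
\lim_{n\to\infty}\Sigma_n
=\frac{c(\omega)}s\int_0^\infty\big(q(u)-E^u[q(W_s);\zeta>s]\big)\,du
=c(\omega)\int_0^\infty\frac{q(u)}{2u}\cdot\frac{2u}s\,P^u[\zeta\le s]\,du ,
\end{equation}
where the second equality uses the symmetry of the kernel of killed Brownian motion.
Since $P^u[\zeta\le s]=P^0[|W_s|\ge u]$, the measure $(2u/s)P^u[\zeta\le s]\,du$ has
total mass one, and it concentrates at~$0$ as $s\to0$. By~\eqref{Phi}, the right-hand
side of~\eqref{limSigma} therefore tends to $c(\omega)\,\nn[F(e,\zeta)]$ as $s\to0$.

For the comparison, put
\[
\Sigma_n'=\frac{\sqrt n}m\sum_{k=1}^m
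\Eo\big[\chi(Z^n_{k/n})\,F(\Stop Z^n_{k/n+\cdot});\ \Lambda_k\big].
\]
By the Markov property at time~$k$, \eqref{occ} and Lemma~\ref{l_avg},
\[
|\Sigma_n'-\Sigma_n|\le\frac{\sqrt n}{mC_0}\sum_{0<x\le2N}C_x
\big|\Eo^xF(\Stop Z^n)-\Phi(x/N)\big|\longrightarrow0 .
\]
Now let $1\le k\le m$ and $0<\eps<1$. If $\zeta_n\le\delta$, both $F(\Stop Z^n)$ and
the $k$-th integrand in~$\Sigma_n'$ vanish. If $\zeta_n>\delta$, then $\Lambda_k$
occurs and $\Stop Z^n_{k/n+\cdot}=(\bar Z^n_{k/n+\cdot},\zeta_n-k/n)$. If in addition
$w_{T+1}(\bar Z^n,s)\le\eps$, then $\chi(Z^n_{k/n})=1$ and the two values of~$F$
differ by at most $\eps+s$. Together with~\eqref{tail}, this gives
\[
\big|\sqrt n\,\Eo F(\Stop Z^n)-\Sigma_n'\big|
\le(\eps+s)K_2\delta^{-1/2}+2\sqrt n\,\Po[w_{T+1}(\bar Z^n,s)>\eps].
\]
Let $n\to\infty$, then $s\to0$, and then $\eps\to0$. By Lemma~\ref{l_mod}
and~\eqref{limSigma}, we obtain~\eqref{goal}. \qed

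Take $\delta=1$ in Proposition~\ref{p_exc}, and recall that
$\Lambda_n=\{\zeta_n>1\}$. Convergence of the total masses and~\eqref{ito} give
part~(ii). On~$\Lambda_n$ the processes $Z^n$ and $\bar Z^n$ agree on $[0,1]$. Since
$c(\omega)>0$, dividing by the total masses gives part~(iii). The proof of
Theorem~\ref{t_main} is complete. \qed

\section{Proof of Theorem~\ref{t_sharp}}\label{s_sharp}

By Theorem~\ref{t_main}, (a) implies (b) and~(c). We show that both fail when $J=0$
or $J=\infty$, and then we construct the example.

\subsection{The case $J=0$}

Let $\xi$ be bounded with mean one. Since $f_\xi(x)/x\to1$ a.s.,
Lemma~\ref{l_max}, with $G$ the whole space, gives for every $\eps>0$
\[
\limsup_{n\to\infty}\bP\Big[\max_{k\le n}|X_k|>\eps\sqrt n\Big]
\le\frac{160\,\|f_\xi\|^2}{\eps^2\,\IE C_0}.
\]
The right-hand side can be made arbitrarily small. So
$\Po[\max_{k\le n}|X_k|\le\eps\sqrt n]\to1$ in $\IP$-probability, and (b) fails.
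Lemma~\ref{l_return} with $L=\eps\sqrt n$ and $\eps$ arbitrary then shows that
$\sqrt n\,\Po[\tau_0^+>2n]\to0$ in $\IP$-probability. As
$\Lambda_{2n}\subset\{\tau_0^+>2n\}$, statement (c) fails as well.

\subsection{The case $J=\infty$}

By Lemma~\ref{l_J}, Condition~K$'$ fails, so Condition~E$'$ holds. Consider the
truncated conductances $\omega_{x,y}\one\{|x-y|\le M\}$, $M\ge1$. They satisfy
Conditions S, E$'$ and~K$'$. Let $J_M\in(0,\infty)$ be their effective conductivity
and $\|\cdot\|_M$ the corresponding norm on cocycles.

We claim that $\sup_MJ_M=\infty$. Otherwise there are $A<\infty$ and bounded
$\xi^M$ of mean one with $\|f_{\xi^M}\|_M\le A$. This sequence is bounded in
$L^2(\omega_{0,1}\IP)$. By Mazur's lemma, there are convex combinations
$\tilde\xi^k$ of $\{\xi^M:M\ge k\}$ that converge in this space to some~$\xi$.
Condition~E$'$ implies that they also converge in $L^1(\IP)$, so $\IE\xi=1$. Since
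$\|f_{\tilde\xi^k}\|_M\le A$ for $k\ge M$, Fatou's lemma gives $\|f_\xi\|\le A$. This
contradicts Lemma~\ref{l_J} and proves the claim.

Apply Lemma~\ref{l_resist} to the truncated conductances. Truncation can only
increase~$R$, so $\IP[R(0,N)\le2N/J_M]\to1$ for every~$M$. Hence $R(0,N)/N\to0$ in
probability. The metric~$R$ is shift-covariant and $\IE R(0,1)<\infty$, so Kingman's
subadditive ergodic theorem gives $R(0,x)=o(|x|)$ a.s.\ as $|x|\to\infty$.

Let $\Gamma(x,y)$ be $1/C_y$ times the mean number of visits to~$y$, starting
from~$x$, before leaving $[-N,N]$. Then $\Gamma(x,y)\le\Gamma(x,x)\le R(x,N+1)$.
Therefore, a.s.,
\[
\max_{|x|\le N}\Eo^x\tau_{[-N,N]^c}
\le\max_{|x|\le N}R(x,N+1)\sum_{|y|\le N}C_y=o(N^2).
\]
By Markov's inequality, for every $A>0$,
\[
\eps_n:=\sup_x\Po^x\Big[\max_{0\le k\le n}|X_k|\le A\sqrt n\Big]\longrightarrow0 .
\]
This rules out~(b). If the meander limit in (c) holds, then for $A$ large enough and
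all large~$n$,
\[
\tfrac12\Po[\Lambda_{2n}]\le\Po\Big[\Lambda_{2n},\ \max_{k\le2n}X_k\le A\sqrt n\Big]
\le\eps_n\Po[\Lambda_n].
\]
Then $\Po[\Lambda_n]$ decays faster than any power of~$n$, and (c) fails.

\subsection{An environment where (b) holds and (c) fails}

Let $U$ be a Haar-distributed $2$-adic integer, and define the level of $x\in\Z$ as
the largest~$k$ for which $2^k$ divides $x+U$. The sites of level~$k$ form an
arithmetic progression of step~$2^{k+1}$. Call the sites of level~$0$ the backbone,
and join consecutive backbone sites by edges of conductance~$1$. A site~$x$ of level
$k\ge1$, called a leaf, is joined only to the backbone site $x+2^{k+2}+1$, by an edge
of conductance $2^{-k}/k$. This environment is stationary and ergodic, satisfies
Condition~S, and has $C_0\le3$.

The jumps along the backbone form a simple random walk~$S$ with steps~$\pm2$. By the
ergodic theorem under~$\bP$, their number up to time~$n$ is a.s.\ asymptotic to a
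positive constant times~$n$. To prove~(b), it remains to show that for all
$A,\eps>0$ the walk is unlikely to use an edge longer than $\eps\sqrt n$ before $S$
leaves $[-A\sqrt n,A\sqrt n]$. Up to that time, $S$ visits each site at most
$\gamma_1A\sqrt n$ times on average. During each visit, an attached edge of
level~$k$ is entered $2^{-k}/(2k)$ times on average. So the mean number of jumps from
the backbone along such long edges is at most
\[
\gamma_1A\sqrt n\sum_{k:\ 2^{k+2}+1>\eps\sqrt n}\big(1+A\sqrt n\,2^{-k}\big)
\frac{2^{-k}}k=O\Big(\frac1{\log n}\Big),
\]
and (b) follows.

The walk is recurrent. Let $h(y)=\Po^y[X_{\tau_B}=0]$ as before, and put
$\kappa_y=\sum_{x<0}\omega_{x,y}$. At a positive leaf, $h$ takes the same value as at
the backbone site to which the leaf is attached. For all large backbone sites~$y$,
harmonicity therefore reads
\[
h(y+2)-2h(y)+h(y-2)=\kappa_yh(y).
\]
So, far enough along the backbone, $h$ is bounded and convex, hence nonincreasing,
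and summing twice gives $\sum_yy\kappa_yh(y)<\infty$. For every $k\ge1$ there is a
leaf of level~$k$ in $[-2^{k+1},-1]$, and it is attached at a site $y>2^{k+1}$. Thus
$\sum_yy\kappa_y\ge\sum_k2/k=\infty$. It follows that $h(y)\to0$ as $y\to\infty$.

Identity~\eqref{occ} uses only reversibility, and it gives, for every $A>0$,
\[
n\,\Po\Big[\Lambda_n,\ \max_{k\le n}X_k\le A\sqrt n\Big]
\le\frac1{C_0}\sum_{0<x\le A\sqrt n}C_xh(x)=o(\sqrt n).
\]
Under (c), the left-hand side would be at least a positive constant times $\sqrt n$
for large~$A$ and~$n$. So (c) fails, and Theorem~\ref{t_sharp} is proved. \qed

\section{Proof of Corollary~\ref{c_cross}}\label{s_cor}

Put $a=\sigma^{-1}$, and let $\varrho_a(f)$ be the hitting time of~$a$ by a path~$f$.
Given a bounded continuous function~$F$ on $C(\R_+)\times\R_+$, define
\[
\Psi(f,z)=F\big(f(\cdot\wedge\varrho_a(f)),\varrho_a(f)\big)\,\one\{\varrho_a(f)\le z\}.
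\]
Then $\Psi(\bar Z^{n^2},\zeta_{n^2})=F(Z^{n^2}_{\cdot\wedge T_n},T_n)\one_{\Lambda_n'}$.
For $\nn$-a.e.\ excursion, either $\sup e<a$ or $e$ exceeds~$a$ immediately after
time~$\varrho_a$. Hence $\Psi$ is continuous at $\nn$-a.e.\ point $(e,\zeta)$, and
Proposition~\ref{p_exc} gives, for every $\delta\in(0,1)$,
\[
n\,\Eo\big[\Psi(\bar Z^{n^2},\zeta_{n^2});\ \zeta_{n^2}>\delta\big]
\longrightarrow c(\omega)\,\nn[\Psi(e,\zeta);\ \zeta>\delta].
\]
On $\Lambda_n'\cap\{\zeta_{n^2}\le\delta\}$ we have $w_1(\bar Z^{n^2},\delta)\ge a$.
By Lemma~\ref{l_mod}, $n$ times the probability of this event tends to~$0$ as
$n\to\infty$ and then $\delta\to0$. Also $\nn[\sup e\ge a,\,\zeta\le\delta]\to0$ as
$\delta\to0$. We may therefore remove the restriction on the lifetime. The
description of $\nn[\,\cdot\mid\sup e\ge a]$ in Section~\ref{s_main} then yields
\[
n\,\Eo\big[F(Z^{n^2}_{\cdot\wedge T_n},T_n);\ \Lambda_n'\big]
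\longrightarrow\frac{c(\omega)}{2a}\,E\big[F(B_3(\cdot\wedge\varrho),\varrho)\big].
\]
Finally, $c(\omega)/(2a)=\sigma^2H\,\IE C_0/(2C_0)=JH/C_0>0$. The choice $F=1$ gives
the asymptotics of $\Po[\Lambda_n']$, and dividing by it gives the conditional limit
law. \qed

\end{document}
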